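\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Emelt}{E_{\mathrm{melt}}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Topological Excluded Volume and the Collapse of\\ Unlinked Random Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that forbidding random polygons to link one another makes them compact. Take any number of closed Gaussian $n$-gons in a box, with $\rho$ vertices per unit volume, and condition them to be unlinked. The polygons have no thickness and no other interaction. We show that their hydrodynamic radius has order $(n/\rho)^{1/3}$, in place of the free value $n^{1/2}$, at every density from the overlap threshold up to any fixed constant. The polygons divide the box into disjoint territories, and the free energy per polygon grows like $n^{1/3}\rho^{2/3}$.

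This answers the question of Cates and Deutsch on the size of rings in a melt for the ideal model in which linking is the only constraint. The exponent is $1/3$, and not the value $2/5$ given by their estimate. We do not treat rings which are also required to be unknotted.

The main tool is an excluded volume inequality: each mesoscopic encounter between two polygons lowers the probability of being unlinked by a constant factor. It rests on a local obstruction to unlinking, in which one polygon passes through a small trefoil tied in the other.
\end{abstract}

\section{Introduction}

In 1986, Michael Cates and Joshua Deutsch~\cite{CD} asked how large a ring polymer is when it lies in a melt of rings, none of them linked. A linear chain with $n$ monomers in a melt has the size $n^{1/2}$ of a random walk. For rings, they weighed the entropy lost in squeezing a Gaussian ring against a fixed cost for each other ring that it overlaps, and arrived at the estimate $n^{2/5}$. A rival picture, going back to Khokhlov and Nechaev~\cite{KN} and to Grosberg, Nechaev and Shakhnovich~\cite{GNS}, predicts compact rings of size $n^{1/3}$. Large simulations favor the exponent $1/3$~\cite{HLGGK}, and the segregation of unlinked rings has been proposed as the reason that chromosomes occupy separate territories in the nucleus~\cite{RE}. Halverson, Smrek, Kremer and Grosberg~\cite{HSKG} survey the subject. Behind all of this work is the principle that a topological constraint acts as an excluded volume, even for curves of zero thickness~\cite{FLV,dC}.

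The rigorous literature has concentrated on the probability that two polygons link. Orlandini, Janse van Rensburg, Tesi and Whittington~\cite{OJTW} studied pairs of lattice polygons, and Arsuaga et al.~\cite{ABDKS} studied linking numbers of uniform random polygons in a confined space. Closest to our methods are the papers of Soteros, Sumners and Whittington~\cite{SSW} and of Atapour, Soteros, Ernst and Whittington~\cite{ASEW}, which use local patterns to show that lattice polygons forced to run alongside each other are almost always linked. As far as we know, no size exponent has been proved for any model of an unlinked melt.

In this paper we determine the exponent for Gaussian polygons whose only constraint is that they are not linked. For any number of polygons, and at any density $\rho$ between $n^{-1/2}$ and a fixed constant, we will show that the polygons occupy disjoint territories (Theorem~\ref{thm:territories}) and that their hydrodynamic radius lies between two absolute constants times $(n/\rho)^{1/3}$ (Theorem~\ref{thm:radius}). We also find the order of the free energy (Theorem~\ref{thm:free}).

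The main idea is to replace the linking number, whose local contributions can cancel, by an obstruction which cannot cancel. Long random polygons contain many small trefoils~\cite{SW,Pip,DPS}. If a second polygon passes through one of them, and no other strand is in the way, the two polygons are linked whatever they do elsewhere. Two long arcs which come near each other contain such a pattern with probability bounded below. The difficulty is that in a dense system the events ``no other strand is in the way'' depend on one another. We handle this by averaging over a sparse random set of encounters, and obtain the excluded volume inequality of Theorem~\ref{thm:excluded}.

Our results fall short of the full physical conjecture in two ways. First, each of our polygons may take any knot type, while the rings of the physical problem are unknotted and have thickness. Our proof uses this freedom in an essential way. Second, we measure size by the hydrodynamic radius. We show that nearly all of a typical polygon lies in a bounded number of cubes of side $(n/\rho)^{1/3}$, but not that these cubes are close together, so we do not obtain the corresponding upper bound on the radius of gyration.

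\section{Gaussian Polygons and Melts}

We write $p_t(x)=(2\pi t)^{-3/2}e^{-|x|^2/2t}$ for $x\in\R^3$. A \emph{Gaussian walk} $W_0=0,W_1,W_2,\dots$ has independent steps with density $p_1$, and a \emph{Gaussian bridge} is a translate of such a walk, conditioned on its endpoint. Consecutive vertices are always joined by straight edges.

\begin{definition}
The \emph{Gaussian polygon} with $n$ edges and root $x_0$ has vertices
\[
x_t=x_0+W_t-\frac tn W_n,\qquad t=0,\dots,n.
\]
\end{definition}

Its edges are independent Gaussian vectors conditioned to sum to zero, so their joint law is invariant under all permutations. We will compare bridges with walks as follows. For a bridge $Y$ of $T$ steps from $w$ to $w'$, and $j\le 2T/3$, the law of $(Y_0,\dots,Y_j)$ has density
\begin{equation}\label{eq:half}
\frac{p_{T-j}(w'-Y_j)}{p_T(w'-w)}\le 6\,e^{|w-w'|^2/2T}
\end{equation}
with respect to the law of a walk started at $w$.

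Independent Gaussian polygons with independent uniform roots are almost surely simple and disjoint. There are several reasonable ways to say that they are unlinked, and our results hold for all of them.

\begin{definition}
Simple, disjoint polygons $K_1,\dots,K_M$ are \emph{separated} if they lie in pairwise disjoint convex sets. They are \emph{weakly unlinked} if $K_j$ is null-homotopic in $\R^3\setminus K_i$ for all $i\ne j$. An \emph{unlinking condition} is an event $\U$ which holds for all separated families and only for weakly unlinked ones.
\end{definition}

The standard example is the condition that the polygons can be pulled apart by an isotopy.

\begin{definition}
Fix an unlinking condition $\U$. Let $K_1,\dots,K_M$ be independent Gaussian $n$-gons with roots uniform in the box $\Lambda=(0,L)^3$, and write $P$ and $E$ for their law and expectation. Put
\[
Z=P(\U\text{ holds and every }K_i\text{ lies in }\Lambda).
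\]
The \emph{melt} is $P$ conditioned on this event, and $\Emelt$ is its expectation. We set
\[
\ell=\frac{L}{M^{1/3}},\qquad \rho=\frac{Mn}{L^3}=\frac{n}{\ell^3},\qquad \beta=\frac{n}{\ell^2}=n^{1/3}\rho^{2/3}.
\]
\end{definition}

Thus $\ell^3$ is the volume per polygon and $\rho$ is the density of vertices. Throughout the paper we fix an arbitrary constant $\rho_0$ and assume
\begin{equation}\label{eq:range}
n^{-1/2}\le\rho\le\rho_0 .
\end{equation}
The first inequality says that $\ell\le\sqrt n$, or $\beta\ge1$, which is the range in which free polygons would overlap. The second makes $\ell$ large when $n$ is large. We assume nothing about $M$.

\begin{proposition}\label{prop:Z}
We have $Z\ge e^{-61M\beta}$.
\end{proposition}

\begin{proof}
Let $q=\lceil M^{1/3}\rceil$ and cut $\Lambda$ into $q^3$ open cubical cells of side $b=L/q$, so that $\ell/2\le b\le\ell$. The roots fall in distinct cells with probability at least $M!/M^M\ge e^{-M}$. If each polygon then stays in its own cell, the family is separated.

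The vertices of a Gaussian polygon are the values at integer times of a Brownian bridge of duration $n$. If the root is uniform in a cell, the probability that this bridge stays in the cell is the trace of the Dirichlet heat kernel of the cell at time $n$, divided by $b^3p_n(0)$. Keeping only the lowest eigenvalue, this is at least
\[
\frac{(2\pi n)^{3/2}}{b^3}\,e^{-3\pi^2n/2b^2}\ge e^{-6\pi^2\beta}.
\]
Cells are convex, so the edges stay in the cell as well. Finally, $1+6\pi^2\beta\le61\beta$.
\end{proof}

This lets us pass from independent polygons to the melt. For any nonnegative random variable $Y$, Jensen's inequality gives $\exp(\Emelt Y)\le E(e^Y1_{\U})/Z$, and so we have the following.

\begin{corollary}\label{cor:transfer}
For $Y\ge0$,
\[
\Emelt Y\le\log E(e^Y1_{\U})+\log\frac1Z\le \log E(e^Y1_{\U})+61M\beta .
\]
\end{corollary}

\section{Threaded Trefoils}

We now describe the local obstruction to unlinking.

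\begin{definition}
Let $B$ be a closed round ball, and let $\alpha$ and $\alpha'$ be disjoint polygonal arcs, properly embedded in $B$ and transverse to $\partial B$. The pair $(\alpha,\alpha')$ is \emph{threaded} if $\alpha'$ is not homotopic in $B\setminus\alpha$, with its endpoints fixed, to a path in $\partial B\setminus\alpha$.
\end{definition}

\begin{proposition}\label{prop:threaded}
Let $K$ and $K'$ be disjoint simple polygons. If $(K\cap B,K'\cap B)$ is a threaded pair of arcs for some ball $B$, then $K'$ is not null-homotopic in $\R^3\setminus K$.
\end{proposition}

\begin{proof}
We work in $S^3$, with base point an endpoint of $K'\cap B$. Let
\[
G_1=\pi_1(B\setminus K),\qquad G_2=\pi_1\big((S^3\setminus\operatorname{int}B)\setminus K\big),\qquad G_0=\pi_1(\partial B\setminus K)\cong\Z .
\]
A generator of $G_0$ has linking number $\pm1$ with $K$, so $G_0$ injects into both $G_1$ and $G_2$. By van Kampen's theorem, $\pi_1(S^3\setminus K)$ is the amalgamated product $G_1*_{G_0}G_2$. In such a product the two factors embed, and they intersect exactly in $G_0$~\cite[Section IV.2]{LS}.

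Join the endpoints of $K'\cap B$ by a path in $\partial B\setminus K$. This writes the class of $K'$ as $g_1g_2$ with $g_i\in G_i$, and $g_1\notin G_0$ because the pair is threaded. If $g_1g_2$ were trivial, $g_1$ would lie in $G_1\cap G_2=G_0$.
\end{proof}

Next we need threaded pairs at small scales, built from a fixed number of edges. The \emph{shape} of two arcs with vertices $u_0,\dots,u_k$ and $v_0,\dots,v_k$ is the list of vectors $u_1-u_0,\dots,u_k-u_0,v_0-u_0,\dots,v_k-u_0$.

\begin{lemma}\label{lem:pattern}
There are an integer $k$ and a unit vector $e$ with the following property. For each $0<a<1/4$ there is a nonempty open set $\mathcal O_a$ of shapes such that, for any two arcs with shape in $\mathcal O_a$,
\begin{enumerate}
\item[(i)] the ball of radius $a$ centered at $u_0+e$ meets the two arcs in a threaded pair, and
\item[(ii)] all vertices are within distance $2$ of $u_0+e$, and the end vertices $u_0,u_k,v_0,v_k$ are at distance more than $1/2$ from it.
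\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a polygonal arc in the unit ball $B$, tied in a trefoil. The group $\pi_1(B\setminus\alpha)$ is the trefoil group, which is not abelian, so it is larger than the image of $\pi_1(\partial B\setminus\alpha)$. Hence some path between two points of $\partial B\setminus\alpha$ cannot be homotoped into $\partial B\setminus\alpha$. By general position we may take it to be a properly embedded polygonal arc $\alpha'$. We may also assume that the four end edges of $\alpha$ and $\alpha'$ are radial and, after subdividing, that both arcs have the same number $k$ of edges.

Shrink this picture by the factor $a$, and prolong the four end edges until they reach distance $1$ from the center. Let $e$ be the vector from the first vertex of $\alpha$ to the center. The arcs are embedded, disjoint and transverse to the sphere of radius $a$, so a small change of shape changes the pair inside the ball only by an isotopy. We take $\mathcal O_a$ to be a small neighborhood of this shape.
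\end{proof}

\section{Encounters and the Excluded Volume Inequality}

We now look at the polygons on a mesoscopic scale. Fix an integer $\tau\le n$ and a number $A\ge1$, and write $r=\sqrt\tau$.

\begin{definition}
The \emph{skeleton} of a polygon consists of its vertices $x_0,x_\tau,x_{2\tau},\dots$. It cuts the polygon into $\lfloor n/\tau\rfloor$ \emph{blocks} of $\tau$ edges and a leftover arc with fewer than $\tau$ edges. An \emph{encounter} is a pair of blocks from different polygons whose four endpoints are within distance $2Ar$ of one another. Encounters are \emph{disjoint} if they share no block. A polygon is \emph{short} if its length is at most $4n$, and \emph{long} otherwise.
\end{definition}

The skeletons determine the encounters. Given the skeletons, the blocks and leftover arcs are independent Gaussian bridges. The next proposition says that a single encounter has a good chance of containing a threaded pair, in a place which avoids any obstacle of moderate length specified in advance.

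\begin{proposition}\label{prop:trap}
For each $A\ge1$ there is $\kappa\in(0,1)$, and for each $A$ and $H$ there is $\tau_0$, such that the following holds for $\tau\ge\tau_0$. Let $X$ and $X'$ be independent Gaussian bridges of $\tau$ steps whose four endpoints are within distance $2Ar$ of one another. There is a rule, using only $X$, $X'$ and an independent auxiliary random variable, which either fails or selects a ball meeting $X$ and $X'$ in a threaded pair of arcs. We call this ball the \emph{trap}. For every fixed union $F$ of at most $2Hr^3$ segments with total length at most $8Hr^3$,
\[
P(\text{a trap is selected and it is disjoint from }F)\ge\kappa .
\]
\end{proposition}

The proof is a second moment computation, which we give in Appendix~\ref{app}. It will be important that $\kappa$ does not depend on $H$.

We would like to apply Proposition~\ref{prop:trap} to all encounters at once, with $F$ the rest of the two polygons. We cannot, since the blocks of one encounter are obstacles for the others. Instead we activate each encounter with a small probability $\sigma$ and use only the inactive edges as obstacles. In an unlinked family every trap is blocked by some edge, and it takes two activations to hide this fact. The comparison of $\sigma$ with $\sigma^2$ is in the spirit of the random sampling arguments of Clarkson and Shor~\cite{CS}.

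\begin{theorem}\label{thm:excluded}
Let $\kappa$ and $\tau_0$ be as in Proposition~\ref{prop:trap}, and put $c=\kappa^2/32$. Suppose that $\tau_0\le\tau\le n\le H\tau^{3/2}$. For any family of independent Gaussian $n$-gons, let $m$ be the largest number of disjoint encounters. Then
\[
P(\text{the polygons are all short and weakly unlinked}\mid\text{skeletons})\le2e^{-cm}.
\]
\end{theorem}

\begin{proof}
Condition on the skeletons and fix a list of $m\ge1$ disjoint encounters. Apply the rule of Proposition~\ref{prop:trap} to each, with independent auxiliary variables. Independently of everything else, declare each encounter on the list \emph{active} with probability $\sigma=\kappa/4$.

For an encounter $\omega$ between $K_i$ and $K_j$, let $F_\omega$ be the union of the edges of $K_i$ and $K_j$ which belong to no block of an active encounter. Call $\omega$ \emph{successful} if it is active, it has a trap, and either the trap misses $F_\omega$ or $F_\omega$ has length greater than $8n$. Let $S$ be the number of successful encounters. We estimate $S$ in two ways.

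First condition on the set of active encounters and on all edges outside their blocks. This fixes every $F_\omega$, and the active encounters now succeed independently. Each does so with probability at least $\kappa$, by Proposition~\ref{prop:trap} with $F=F_\omega$, or with $F=\emptyset$ if $F_\omega$ is longer than $8n$. Thus $S$ stochastically dominates a binomial variable with $m$ trials and success probability $\sigma\kappa$. Since $2\sigma^2=\sigma\kappa/2$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
P(S\le2\sigma^2m)\le e^{-\sigma\kappa m/8}=e^{-cm}.
\end{equation}

Now condition instead on the polygons and the traps, and suppose that the polygons are short and weakly unlinked. Let $\omega$ be an encounter between $K_i$ and $K_j$ which has a trap. By Proposition~\ref{prop:threaded}, the trap meets some edge of $K_i$ or $K_j$ outside the two blocks of $\omega$. Fix such an edge. Since $F_\omega$ has length at most $8n$, the encounter $\omega$ can succeed only if this edge lies in a block of a second encounter on the list and both encounters are active. This has probability at most $\sigma^2$. So the conditional mean of $S$ is at most $\sigma^2m$, and by Markov's inequality $S\le2\sigma^2m$ with conditional probability at least $1/2$.

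The left side of~\eqref{eq:chernoff} is therefore at least half of the probability that the polygons are short and weakly unlinked.
\end{proof}

\section{Territories}

By Proposition~\ref{prop:Z}, the melt pays at most a constant times $\beta=n/\ell^2$ per polygon to be unlinked. If $r$ is much smaller than $\ell$, a polygon has many more than $\beta$ blocks, so Theorem~\ref{thm:excluded} suggests that only a small fraction of them can be paired off in encounters. We now make this precise.

\begin{definition}
Given a grid of cubes, award each cube to the polygon with the most vertices in it, breaking ties by index. The \emph{territory} of a polygon is the union of its cubes. A vertex is \emph{stray} if it lies outside the territory of its own polygon.
\end{definition}

We first check that the melt does not stretch the polygons. For a block with vertices $y_0,\dots,y_\tau$, put $D=\max_j|y_j-y_0|/r$.

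\begin{lemma}\label{lem:stretch}
There is an absolute constant $C_1$ such that, for $\tau\le\ell^2$,
\[
\Emelt(\text{number of long polygons})\le\frac{62M}{\ell^2},\qquad
\Emelt\sum_{\text{all blocks}}D\le C_1\frac{Mn}{\tau}.
\]
\end{lemma}

\begin{proof}
The sum of the squared edgelengths of a Gaussian polygon is a $\chi^2$ variable with $3(n-1)$ degrees of freedom. For a long polygon this sum exceeds $16n$, which has probability at most $2^{3n/2}e^{-4n}\le e^{-2n}$. If $Y$ is $n$ times the number of long polygons, then $Ee^Y\le(1+e^{-n})^M\le e^M$. Corollary~\ref{cor:transfer} gives $\Emelt Y\le62M\beta$, which is the first claim.

For one polygon, the formula $x_t=x_0+W_t-\frac tnW_n$ gives $\sum D\le\sum D^W+|W_n|/r$, where the $D^W$ are the corresponding quantities for the walk. These are independent, and each is stochastically smaller than the largest norm of a Brownian motion on $[0,1]$. So $Ee^{2D^W}$ is bounded by an absolute constant. Also $Ee^{2|W_n|/r}\le8e^{6n/\tau}$. By Cauchy--Schwarz, $E\exp(\sum D)\le e^{Cn/\tau}$ for each polygon, with $C$ absolute. The second claim now follows from Corollary~\ref{cor:transfer}, since $\beta\le n/\tau$.
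\end{proof}

\begin{theorem}\label{thm:territories}
For each $\delta>0$ there are $\eta=\eta(\delta)>0$ and $n_0=n_0(\delta,\rho_0)$ with the following property. For every melt satisfying~\eqref{eq:range} with $n\ge n_0$, there is a grid of cubes of side between $\eta\ell$ and $\ell$ for which
\[
\Emelt(\text{number of stray vertices})\le\delta Mn .
\]
\end{theorem}

\begin{proof}
Choose $A\ge1$ so that $6C_1/A\le\delta/4$, and let $c=c(A)$ be the constant of Theorem~\ref{thm:excluded}. Then choose $\varepsilon\le1/A$ so that $\varepsilon^2(1+126/c)\le\delta/2$. Put
\[
\tau=\lfloor\varepsilon^2\ell^2\rfloor,\qquad H=8\rho_0/\varepsilon^3,\qquad\eta=\varepsilon/2 .
\]
Since $\ell\ge(n/\rho_0)^{1/3}$, for large $n$ we have $\tau\ge\tau_0$, $r\ge\varepsilon\ell/2$ and $62/\ell^2\le\delta/4$. In particular $n\le\rho_0\ell^3\le H\tau^{3/2}$, so Theorem~\ref{thm:excluded} applies.

We use a grid of side $Ar$, which is between $\eta\ell$ and $\ell$. Call a block \emph{cut} if its vertices are not all in one cube. A uniformly random translate of the grid cuts a given block with probability at most $6D/A$. By Lemma~\ref{lem:stretch}, we can fix a translate for which the expected number of cut blocks in the melt is at most $6C_1Mn/(A\tau)$.

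Let $m_*$ be the largest number of disjoint encounters among the short polygons. Summing over the $2^M$ possibilities for the set of short polygons, and applying Theorem~\ref{thm:excluded} to each of these subfamilies, we get $E(e^{cm_*}1_\U)\le2^{M+1}$. By Corollary~\ref{cor:transfer},
\begin{equation}\label{eq:mstar}
\Emelt\,m_*\le63M\beta/c .
\end{equation}

In each cube, consider the uncut blocks of short polygons which lie in that cube. Any two of them from different polygons form an encounter. Remove such pairs until the remaining blocks all belong to a single polygon, and assign the cube to that polygon, or arbitrarily if none remain. Altogether we remove at most $2m_*$ blocks.

Count each block as containing its first $\tau$ vertices. A vertex which is not in a cube assigned to its own polygon belongs to a long polygon, a leftover arc, a cut block or a removed block. By Lemma~\ref{lem:stretch} and~\eqref{eq:mstar}, the expected fraction of such vertices is at most
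\[
\frac{62}{\ell^2}+\frac\tau n+\frac{6C_1}{A}+\frac{126\,\tau}{c\,\ell^2}
\le\frac\delta4+\varepsilon^2+\frac\delta4+\frac{126\,\varepsilon^2}{c}\le\delta .
\]
Awarding each cube to the polygon with the most vertices in it can only lower this count.
\end{proof}

The number of cubes of this grid which meet $\Lambda$ is at most
\begin{equation}\label{eq:J}
\Big(\frac{L}{\eta\ell}+2\Big)^3\le JM,\qquad J=J(\delta)=\Big(\frac1\eta+2\Big)^3 .
\end{equation}
So the average territory contains a bounded number of them.

\begin{corollary}\label{cor:cubes}
For each $\delta>0$ there is a number $J'$, depending only on $\delta$, such that the following holds for $n\ge n_0(\delta^2/2,\rho_0)$. With probability at least $1-\delta$, a uniformly chosen polygon of the melt has at least $(1-\delta)n$ of its vertices in a union of $J'$ cubes of side $(n/\rho)^{1/3}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:territories} with $\delta^2/2$, and let $J$ be the corresponding constant in~\eqref{eq:J}. By Markov's inequality, the chosen polygon has more than $\delta n$ stray vertices with probability at most $\delta/2$. It owns more than $2J/\delta$ of the cubes meeting $\Lambda$ with probability at most $\delta/2$.
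\end{proof}

\section{Hydrodynamic Radius and Free Energy}

We can now find the size exponent. We use the hydrodynamic radius of polymer physics~\cite{DE}, which is the harmonic mean of the distances between vertices, here regularized at the scale of one edge.

\begin{definition}
Let $V(x)=1/(1+|x|)$. For a polygon $K$ with vertices $x_0,\dots,x_{n-1}$, and for the melt, define
\[
h(K)=\frac1{n^2}\sum_{s,t=0}^{n-1}V(x_s-x_t),\qquad
\frac1{R_H}=\Emelt\Big(\frac1M\sum_{i=1}^Mh(K_i)\Big).
\]
\end{definition}

For a free polygon, $x_t-x_0$ is Gaussian with variance $t(n-t)/n$ in each coordinate, so $1/Eh(K)$ has order $\sqrt n$. The following lemma says that squeezing a polygon to size $R$ costs about $n/R^2$. It is an elementary relative of the polaron asymptotics of Donsker and Varadhan~\cite{DV}, and we prove it by the argument of Khas'minskii~\cite{Kh}.

\begin{lemma}\label{lem:coulomb}
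For a Gaussian $n$-gon $K$ and any $R\ge1$,
\[
\log E\exp\Big(\frac{n\,h(K)}{24R}\Big)\le3+\frac n{R^2}.
\]
\end{lemma}

\begin{proof}
The law of $\sum_tV(x_t-x_s)$ does not depend on $s$. By convexity, the expectation is at most $E\exp\big(\frac1{24R}\sum_tV(x_t-x_0)\big)$. We split the sum into the two halves of the polygon which start at $x_0$. By Cauchy--Schwarz and~\eqref{eq:half}, the expectation is at most
\[
6\,E\exp\Big(\sum_{t=0}^{n-1}U(W_t)\Big),\qquad U=\frac V{12R}.
\]

Let $T=\lceil R^2\rceil$. For every $x$ and $t\ge1$ we have $E|x+W_t|^{-1}\le E|W_t|^{-1}\le t^{-1/2}$. Hence
\[
\sup_x\,\sum_{t=0}^{T-1}E\,U(x+W_t)\le\frac{3\sqrt T}{12R}\le\frac12 .
\]
By the Markov property, the sum of $E\prod_iU(x+W_{t_i})$ over $0\le t_1\le\dots\le t_j<T$ is at most $2^{-j}$. Expanding the exponential gives $E\exp\big(\sum_{t<T}U(x+W_t)\big)\le2$ for all $x$. We apply this to $\lceil n/T\rceil$ consecutive intervals of time and obtain the bound $12\cdot2^{n/R^2}$.
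\end{proof}

Taking $Y=\frac n{24R}\sum_ih(K_i)$ in Corollary~\ref{cor:transfer}, we get for every $R\ge1$
\begin{equation}\label{eq:balance}
\frac{n}{24R\,R_H}\le3+\frac n{R^2}+\frac1M\log\frac1Z .
\end{equation}

\begin{theorem}\label{thm:radius}
There are absolute constants $0<c_2<C_2$ such that, for every $\rho_0$ and all $n\ge n_0(\rho_0)$, every melt satisfying~\eqref{eq:range} has
\[
c_2\Big(\frac n\rho\Big)^{1/3}\le R_H\le C_2\Big(\frac n\rho\Big)^{1/3}.
\]
\end{theorem}

\begin{proof}
Recall that $(n/\rho)^{1/3}=\ell$, which we may assume is at least $1$. Taking $R=\ell$ in~\eqref{eq:balance} and using Proposition~\ref{prop:Z}, we get $n/(24\ell R_H)\le65\beta$. That is, $R_H\ge\ell/1560$.

For the upper bound, take the grid of Theorem~\ref{thm:territories} with $\delta=1/2$, and let $J=J(1/2)$ in~\eqref{eq:J}. Let $n_Q$ be the number of vertices that the owner of a cube $Q$ has in $Q$, and write $\sum_Qn_Q=fMn$. Then $\Emelt f\ge1/2$. Two vertices $x,y$ in the same cube have $V(x-y)\ge1/(3\ell)$. By Cauchy--Schwarz,
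\[
\frac1M\sum_ih(K_i)\ge\frac{1}{3\ell Mn^2}\sum_Qn_Q^2\ge\frac{f^2}{3J\ell}.
\]
Taking expectations gives $R_H\le12J\ell$.
\end{proof}

Reading~\eqref{eq:balance} in the other direction shows that the crude construction in Proposition~\ref{prop:Z} gives the right order for the free energy when $\beta$ is large.

\begin{theorem}\label{thm:free}
There is an absolute constant $c_3>0$ such that, under the hypotheses of Theorem~\ref{thm:radius},
\[
c_3\,n^{1/3}\rho^{2/3}-3\le\frac1M\log\frac1Z\le61\,n^{1/3}\rho^{2/3}.
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:Z}. For the lower bound take $R=48C_2\ell$ in~\eqref{eq:balance}. Since $R_H\le C_2\ell$, the left side is at least $2n/R^2$. So $\frac1M\log\frac1Z\ge n/R^2-3=\beta/(48C_2)^2-3$.
\end{proof}

\begin{remark}
In a large box the collapse is caused by topology and not by the walls. Suppose that $L\ge\sqrt n$ and that we drop the condition $\U$. Each polygon then stays in $\Lambda$ with probability bounded below, so $\frac1M\log\frac1Z$ is bounded. Inequality~\eqref{eq:balance} with $R=\sqrt n$ shows that $R_H$ is at least a constant times $\sqrt n$.
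\end{remark}

\section{Future Directions}

The most important problem left open is to add the condition that every polygon is unknotted. Our argument depends on the fact that an ideal polygon can be confined to its own cell at a cost of only $n^{1/3}\rho^{2/3}$. An unknotted polygon must also avoid entangling with itself, which is expected to cost a constant per edge. This is far more than the effects which Corollary~\ref{cor:transfer} can detect, so a proof would need some way to cancel the extensive part of the free energy.

Within our model, we expect that the cubes in Corollary~\ref{cor:cubes} form a single cluster, so that the radius of gyration also has order $(n/\rho)^{1/3}$. Jensen's inequality and Theorem~\ref{thm:radius} give the lower bound, but we have not proved the upper bound. A related question is the limiting constant in Theorem~\ref{thm:free}. It is natural to guess that it comes from the partition of space into topological balls which minimizes the average of their lowest Dirichlet eigenvalues.

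We have worked with Gaussian edges because the transition densities are explicit. It would be interesting to have the same theorems for equilateral polygons, where the small round balls of Lemma~\ref{lem:pattern} would have to be replaced by long thin ones.

\appendix
\section{The Proof of Proposition~\ref{prop:trap}}\label{app}

We follow the classical second moment method for intersections of random walks (see~\cite{Law}), counting threaded pairs in place of intersections. In this appendix, $C$ and the constants implied by $\asymp$ depend only on $A$. In particular they do not depend on $H$, or on the radius $a$, which we choose at the end. We assume throughout that $\tau$ is large.

Let $k$, $e$ and $\mathcal O_a$ be as in Lemma~\ref{lem:pattern}, and put
\[
\theta=\int_{\mathcal O_a}\prod_{j=1}^kp_1(u_j-u_{j-1})\,p_1(v_j-v_{j-1})>0,
\]
where the integral is with respect to Lebesgue measure on shapes. Let $I$ be the set of multiples of $k+1$ in $[\tau/3,\,2\tau/3-k]$. Let $\Omega$ be the set of points $x$ with $|x-X_0|\le r$ such that $x+e$ is at distance at least $1$ from the four endpoints of the bridges. Then $|I|\asymp r^2$ and $\Vol\Omega\asymp r^3$.

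For $s,t\in I$, let $\mathcal E_{st}$ be the event that $X_s\in\Omega$ and that the arcs $X_s,\dots,X_{s+k}$ and $X'_t,\dots,X'_{t+k}$ have shape in $\mathcal O_a$. When this happens we call $(s,t)$ an \emph{occurrence}, and its ball is the ball of radius $a$ centered at $X_s+e$. Let $N$ be the number of occurrences.

\medskip\noindent\emph{The first moment.}
The density of $(X_s,\dots,X_{s+k})$ at $(u_0,\dots,u_k)$ is
\begin{equation}\label{eq:density}
\frac{p_s(u_0-X_0)\,p_{\tau-s-k}(X_\tau-u_k)}{p_\tau(X_\tau-X_0)}\ \prod_{j=1}^kp_1(u_j-u_{j-1}).
\end{equation}
On $\mathcal E_{st}$, the three times in the fraction are between $\tau/3$ and $\tau$, and the three displacements are at most $(2A+2)r$. So the fraction is $\asymp r^{-3}$. The same holds for $X'$. Integrating over shapes, for any Borel set $G$,
\begin{equation}\label{eq:first}
P(\mathcal E_{st},\,X_s\in G)\asymp\theta\,r^{-6}\Vol(G\cap\Omega).
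\end{equation}
In particular $P(\mathcal E_{st})\asymp\theta r^{-3}$ and $EN\asymp\theta r$.

\medskip\noindent\emph{The second moment.}
Suppose that $s\ne s'$ and $t\ne t'$, and put $g=|s-s'|-k\ge1$ and $g'=|t-t'|-k\ge1$. The joint density of the two arcs of $X$ has the form~\eqref{eq:density}, with a fraction which is at most $Cr^{-3}$, a product of factors $p_1$ for each arc, and one factor $p_g$ for the gap between them. For $X'$ the extra factor is $p_{g'}$.

Fix the two shapes and $X_s=x$. Up to sign, the arguments of $p_g$ and $p_{g'}$ are fixed translates of $X_{s'}$. So the integral of their product over $X_{s'}$ is a value of $p_{g+g'}$, which is at most $(g+g')^{-3/2}$. Integrating over $x\in\Omega$ and over the shapes,
\[
P(\mathcal E_{st}\cap\mathcal E_{s't'})\le C\theta^2r^{-3}(g+g')^{-3/2}.
\]
Since $\sum_{1\le g,g'\le\tau}(g+g')^{-3/2}\le Cr$, these terms contribute at most $C\theta^2r^2$ to $EN^2$.

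If $s=s'$ and $t\ne t'$, then $\mathcal E_{st'}$ implies $|X'_{t'}-X_s|\le3$. We add the single vertex $X'_{t'}$ to the density in the first moment computation and integrate it over a ball of radius $3$. This gives $P(\mathcal E_{st}\cap\mathcal E_{st'})\le C\theta r^{-3}(g')^{-3/2}$. The case $t=t'$, $s\ne s'$ is the same. These terms and the diagonal terms contribute at most $C\theta r$.

Thus $EN^2\le C(EN)^2$ as soon as $\theta r\ge1$. By the Paley--Zygmund inequality, there is $\kappa>0$ depending only on $A$ such that
\begin{equation}\label{eq:PZ}
P(N\ge EN/2)\ge2\kappa\qquad\text{whenever }\theta r\ge1 .
\end{equation}

\medskip\noindent\emph{Other edges of the two bridges.}
A Gaussian walk started at distance at least $1/2$ from the center of a ball of radius $a$ meets that ball with probability at most $Ca^2$. Indeed, its first edge points toward the ball with probability at most $4a^2$. For $j\ge1$, the $j$th vertex has density at most $j^{-3/2}$ and is independent of the next step $\xi$. The next edge meets the ball only if this vertex lies in a set of volume $\pi a^2|\xi|+\frac43\pi a^3$. Summing over $j$ proves the claim.

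Now condition on $\mathcal E_{st}$ and on the vertices of its two arcs. The rest of $X$ and $X'$ consists of four bridges, each with between $\tau/3$ and $\tau$ steps. The endpoints of each are at most $(2A+2)r$ apart. They are also at distance at least $1/2$ from $X_s+e$, by Lemma~\ref{lem:pattern}(ii) and the definition of $\Omega$. Applying~\eqref{eq:half} from both ends of each bridge, we see that these four bridges meet the ball with conditional probability at most $Ca^2$.

Let $N_0$ be the number of occurrences whose ball is met by another edge of $X$ or $X'$. We have shown that $EN_0\le Ca^2\,EN$.

\medskip\noindent\emph{The obstacle.}
The set of points within distance $a$ of $F$ has volume at most
\[
8Hr^3\cdot\pi a^2+2Hr^3\cdot\tfrac43\pi a^3\le CHa^2r^3 .
\]
Let $N_F$ be the number of occurrences whose ball meets $F$. By~\eqref{eq:first}, $EN_F\le CHa^2\,EN$.

\medskip\noindent\emph{The rule.}
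If $N<EN/2$, the rule fails. Otherwise we choose one of the $N$ occurrences uniformly at random. If no other edge of $X$ or $X'$ meets its ball, we select this ball as the trap, and if not, the rule fails. By Lemma~\ref{lem:pattern}(i), a trap meets $X$ and $X'$ in a threaded pair. The rule does not involve $F$. By~\eqref{eq:PZ},
\[
P(\text{a trap is selected and it misses }F)\ge2\kappa-\frac{E(N_0+N_F)}{EN/2}\ge2\kappa-C(1+H)a^2 .
\]
We choose $a$ so small that the last term is at most $\kappa$. This fixes $\theta$, and we then choose $\tau_0$ so large that $\theta\sqrt{\tau_0}\ge1$. \qed

\begin{thebibliography}{99}

\bibitem{ABDKS} J.~Arsuaga, T.~Blackstone, Y.~Diao, E.~Karadayi and M.~Saito, Linking of uniform random polygons in confined spaces, \emph{J. Phys. A} 40 (2007), 1925--1936.

\bibitem{ASEW} M.~Atapour, C.~E. Soteros, C.~Ernst and S.~G. Whittington, The linking probability for 2-component links which span a lattice tube, \emph{J. Knot Theory Ramifications} 19 (2010), 27--54.

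\bibitem{CD} M.~E. Cates and J.~M. Deutsch, Conjectures on the statistics of ring polymers, \emph{J. Physique} 47 (1986), 2121--2128.

\bibitem{CS} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{dC} J.~des Cloizeaux, Ring polymers in solution: topological effects, \emph{J. Physique Lett.} 42 (1981), L433--L436.

\bibitem{DPS} Y.~Diao, N.~Pippenger and D.~W. Sumners, On random knots, \emph{J. Knot Theory Ramifications} 3 (1994), 419--429.

\bibitem{DE} M.~Doi and S.~F. Edwards, \emph{The Theory of Polymer Dynamics}, Oxford University Press, 1986.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, Asymptotics for the polaron, \emph{Comm. Pure Appl. Math.} 36 (1983), 505--528.

\bibitem{FLV} M.~D. Frank-Kamenetskii, A.~V. Lukashin and A.~V. Vologodskii, Statistical mechanics and topology of polymer chains, \emph{Nature} 258 (1975), 398--402.

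\bibitem{GNS} A.~Yu. Grosberg, S.~K. Nechaev and E.~I. Shakhnovich, The role of topological constraints in the kinetics of collapse of macromolecules, \emph{J. Physique} 49 (1988), 2095--2100.

\bibitem{HLGGK} J.~D. Halverson, W.~B. Lee, G.~S. Grest, A.~Y. Grosberg and K.~Kremer, Molecular dynamics simulation study of nonconcatenated ring polymers in a melt. I. Statics, \emph{J. Chem. Phys.} 134 (2011), 204904.

\bibitem{HSKG} J.~D. Halverson, J.~Smrek, K.~Kremer and A.~Y. Grosberg, From a melt of rings to chromosome territories: the role of topological constraints in genome folding, \emph{Rep. Prog. Phys.} 77 (2014), 022601.

\bibitem{Kh} R.~Z. Khas'minskii, On positive solutions of the equation $\mathfrak{A}u+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{KN} A.~R. Khokhlov and S.~K. Nechaev, Polymer chain in an array of obstacles, \emph{Phys. Lett. A} 112 (1985), 156--160.

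\bibitem{Law} G.~F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{OJTW} E.~Orlandini, E.~J. Janse van Rensburg, M.~C. Tesi and S.~G. Whittington, Random linking of lattice polygons, \emph{J. Phys. A} 27 (1994), 335--345.

\bibitem{Pip} N.~Pippenger, Knots in random walks, \emph{Discrete Appl. Math.} 25 (1989), 273--278.

\bibitem{RE} A.~Rosa and R.~Everaers, Structure and dynamics of interphase chromosomes, \emph{PLoS Comput. Biol.} 4 (2008), e1000153.

\bibitem{SSW} C.~E. Soteros, D.~W. Sumners and S.~G. Whittington, Linking of random $p$-spheres in $\Z^d$, \emph{J. Knot Theory Ramifications} 8 (1999), 49--70.

\bibitem{SW} D.~W. Sumners and S.~G. Whittington, Knots in self-avoiding walks, \emph{J. Phys. A} 21 (1988), 1689--1694.

\end{thebibliography}

\end{document}
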